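# The reduced tensor product over an arbitrary rigid symmetric category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wasserman showed that braided tensor categories containing a symmetric fusion category in characteristic zero form a symmetric monoidal 2-category. We prove this for every rigid symmetric category over every commutative ring. When the base is a finite symmetric tensor category, in any characteristic, we show that the product preserves finite braided tensor categories, and we determine the invertible ones. We also extend the Lan–Kong–Wen torsor theorem to this setting. Finally, we determine the group of minimal nondegenerate extensions for all finite group schemes, and in characteristic zero we reduce it to the fusion case for every finite symmetric tensor category.

## 1. Introduction

### Known results

Let $\mathcal A$ be a symmetric fusion category over an algebraically closed field of characteristic zero. Wasserman [W] constructed the *reduced tensor product*, a symmetric monoidal structure on the 2-category of braided tensor categories containing $\mathcal A$. Its unit is the Drinfeld centre $\mathcal Z(\mathcal A)$. The name and the case $\mathcal A=\mathrm{sVec}$ are due to Drinfeld. Wasserman's construction sums over the simple objects of $\mathcal A$ and divides by its global dimension.

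Lan, Kong and Wen [LKW] had defined this product for unitary minimal modular extensions, using local modules. They proved that the set $\mathrm{Mext}(\mathcal A)$ of such extensions is an abelian group, and that $\mathrm{Mext}(\mathcal C)$ is empty or a torsor over it when $\mathcal C$ has Müger centre $\mathcal A$. They also showed that $\mathrm{Mext}(\mathrm{Rep}\,G)=H^3(G,U(1))$ and $\mathrm{Mext}(\mathrm{sVec})=\mathbb Z/16$. The later work [N, JR, Sa] on these groups also assumes that $\mathcal A$ is fusion.

The best result I know for nonsemisimple $\mathcal A$ is due to Gelaki and Sebbag [GS]. For a purely odd complex vector space $W$, they show that the finite nondegenerate braided categories with Lagrangian subcategory $\mathrm{sRep}(W)$ form a $\mathbb Z/16$-torsor. They use the product over $\mathrm{sVec}$, and leave general finite supergroups to future work.

### New results

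Let $k$ be a commutative ring. Let $\mathrm{Pr}$ be the symmetric monoidal 2-category of locally presentable $k$-linear categories and cocontinuous $k$-linear functors.

Call a symmetric monoidal category $\mathcal V$ in $\mathrm{Pr}$ *rigidly generated* if it has a small, dense, full, rigid monoidal subcategory $\mathcal A$. One example is $\mathrm{Ind}\,\mathcal A$ for any symmetric tensor category $\mathcal A$. Another is the category of linear presheaves on any small rigid symmetric $k$-linear category.

Let $\mathrm{Br}_{\mathcal V}$ be the 2-category of braided monoidal categories $\mathcal C$ in $\mathrm{Pr}$ equipped with a braided functor $\mathcal V\to\mathcal C$. As in [W], 1-morphisms are braided functors commuting with the functors from $\mathcal V$ up to a chosen monoidal isomorphism. The 2-morphisms are the compatible monoidal transformations. Write $\mathcal C_0\subset \mathcal C$ for the centralizer of $\mathcal V$.

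**Theorem A.** *For every rigidly generated $\mathcal V$, the 2-category $\mathrm{Br}_{\mathcal V}$ has a symmetric monoidal structure $\odot$ with unit $\mathcal Z(\mathcal V)$. The product $\mathcal C\odot\mathcal D$ is the full monoidal subcategory of $\mathcal C\boxtimes_{\mathcal V}\mathcal D$ on which the monodromies of $\mathcal V$ with the two factors agree. Moreover, $(\mathcal C\odot\mathcal D)_0\simeq\mathcal C_0\boxtimes_{\mathcal V}\mathcal D_0$.*

This removes semisimplicity, finiteness and the hypotheses on $k$ from Wasserman's theorem. Remark 2.5 compares the two constructions.

For the remaining results, $k$ is an algebraically closed field of any characteristic, $\mathcal A$ is a finite symmetric tensor category in the sense of [EGNO], and $\mathcal V=\mathrm{Ind}\,\mathcal A$. We identify finite categories with their ind-completions and write $\dim$ for Frobenius–Perron dimension. Let $\mathrm{FBr}_{\mathcal A}\subset\mathrm{Br}_{\mathcal V}$ consist of the finite braided tensor categories containing $\mathcal A$ as a tensor subcategory.

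Suppose that $\mathcal C\in \mathrm{FBr}_{\mathcal A}$ has Müger centre $\mathcal A$. A *minimal nondegenerate extension* of $\mathcal C$ is a nondegenerate finite braided tensor category $\mathcal M\supset\mathcal C$ with $\mathcal M_0=\mathcal C$. Let $\mathrm{Mext}(\mathcal C)$ be the set of these, up to braided equivalences that respect the embedding of $\mathcal C$.

**Theorem B.**

1. *$\mathrm{FBr}_{\mathcal A}$ is a symmetric monoidal sub-2-category of $\mathrm{Br}_{\mathcal V}$.*
2. *For $\mathcal C,\mathcal D\in\mathrm{FBr}_{\mathcal A}$, the product $\mathcal C\odot\mathcal D$ is nondegenerate if and only if both factors are. In that case its dimension is $\dim\mathcal C\,\dim\mathcal D/(\dim\mathcal A)^2$.*
3. *The invertible objects of $\mathrm{FBr}_{\mathcal A}$ are exactly the minimal nondegenerate extensions $\mathcal E$ of $\mathcal A$. The inverse of $\mathcal E$ is $\mathcal E^{\rm rev}$.*

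**Theorem C.** *Let $\mathcal C,\mathcal D\in\mathrm{FBr}_{\mathcal A}$ have Müger centre $\mathcal A$. Then $\odot$ gives a pairing*
$$\mathrm{Mext}(\mathcal C)\times\mathrm{Mext}(\mathcal D)\to\mathrm{Mext}(\mathcal C\boxtimes_{\mathcal A}\mathcal D).$$
*It makes $\mathrm{Mext}(\mathcal C)$, when nonempty, a torsor over the abelian group $\mathrm{Mext}(\mathcal A)$.*

Let $O$ be a commutative Hopf algebra in a symmetric fusion category $\mathcal S$. Write $H^n(O)$ for the cohomology of the complex $C^n=\mathrm{Hom}_{\mathcal S}(\mathbf 1,O^{\otimes n})^\times$, with the differential of group cohomology.

**Theorem D.** *Let $\mathcal A$ be the category of $O$-comodules in $\mathcal S$. Assume that (i) $\mathcal S=\mathrm{Vec}$, or (ii) the augmentation ideal of $O$ is nilpotent. Then there is a group isomorphism*
$$\mathrm{Mext}(\mathcal A)\cong\mathrm{Mext}(\mathcal S)\times H^3(O).$$
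*In particular:*

*(a) For every finite group scheme $G$, the group $\mathrm{Mext}(\mathrm{Rep}\,G)$ is the Hochschild cohomology group $H^3(G,\mathbb G_m)$. It can be infinite.*

*(b) In characteristic zero, every finite symmetric tensor category $\mathcal A$ satisfies $\mathrm{Mext}(\mathcal A)\cong\mathrm{Mext}(\mathcal A_{\rm ss})$, where $\mathcal A_{\rm ss}$ is its fusion subcategory of semisimple objects.*

Part (b) treats the general case left open in [GS]. Theorems B–D use the results of Coulembier–Stroiński–Zorman and Shimizu–Yadav on commutative algebras, recalled in Section 3.

## 2. Proof of Theorem A

In this section all categories and functors lie in $\mathrm{Pr}$. We write $\beta$ for braidings and $\tau$ for the symmetry of $\mathcal V$. We suppress associators and the structure functors from $\mathcal V$.

By density, natural transformations between cocontinuous functors on $\mathcal V$ are the same as natural transformations between their restrictions to $\mathcal A$. We also use the following standard facts; see [HA, §§3.2.4, 4.5.2, 4.8.4] and [BJS, §3].

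**(S1)** The $\mathcal V$-module categories form a symmetric monoidal 2-category under $\boxtimes_{\mathcal V}$. Functors and natural transformations out of $\mathcal M\boxtimes_{\mathcal V}\mathcal N$ correspond to balanced ones out of $\mathcal M\times\mathcal N$. An iterated product is generated under colimits by the objects $[X]=X_1\boxtimes\dots\boxtimes X_n$. Hence equalities of natural transformations can be checked on these *generators*.

**(S2)** A $\mathcal V$-algebra is a monoidal category $\mathcal T$ with a braided functor $\mathcal V\to\mathcal Z(\mathcal T)$. We write $e_{a,M}\colon a\otimes M\to M\otimes a$ for its half-braidings. The $\mathcal V$-algebras are the algebra objects in $\mathcal V$-modules. They form a symmetric monoidal 2-category $\mathrm{Alg}_{\mathcal V}$ under $\boxtimes_{\mathcal V}$, with unit $\mathcal V$.

**(S3)** For an algebra $F\in\mathcal V$ and a $\mathcal V$-module $\mathcal N$, the action functor $\mathrm{Mod}_F(\mathcal V)\boxtimes_{\mathcal V}\mathcal N\to\mathrm{Mod}_F(\mathcal N)$ is an equivalence.

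### Subcategories defined by equations

**Lemma 2.1.** *Let $\mathcal N$ be a $\mathcal V$-module. For $a$ in some set of objects of $\mathcal A$, let $u_a,v_a$ be $\mathcal V$-linear endomorphisms of the functor $a\otimes-$ on $\mathcal N$. Let $j\colon\mathcal N'\to\mathcal N$ be the full subcategory where $u_a=v_a$ for all these $a$.*

*Then $\mathcal N'$ is a $\mathcal V$-module in $\mathrm{Pr}$, and $j$ has a $\mathcal V$-linear left adjoint $q$. For every $\mathcal V$-module $\mathcal P$, the functor $j\boxtimes_{\mathcal V}\mathcal P$ is fully faithful. Its image is the subcategory where $u_a\boxtimes\mathcal P=v_a\boxtimes\mathcal P$ for all $a$.*

*Proof.* Put $K=\bigoplus_a a^\vee\otimes a$. The mates of the maps $u_a-v_a$ form a $\mathcal V$-linear transformation $\delta_M\colon K\otimes M\to M$. An object $M$ lies in $\mathcal N'$ exactly when $\delta_M=0$. Thus $\mathcal N'$ is closed under colimits and under the action of $\mathcal V$.

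Let $\eta_M\colon M\to qM$ be the cokernel of $\delta_M$. Then $\delta_{qM}(1\otimes\eta_M)=\eta_M\delta_M=0$. Since $1\otimes\eta_M$ is epic, $qM\in\mathcal N'$. Every map from $M$ to an object of $\mathcal N'$ kills $\delta_M$, so $q\dashv j$. In particular $\mathcal N'$ is locally presentable.

This is an adjunction of $\mathcal V$-modules with invertible counit, and the 2-functor $-\boxtimes_{\mathcal V}\mathcal P$ preserves such adjunctions. So $j\boxtimes\mathcal P$ is fully faithful, and its image consists of the objects where $\eta\boxtimes\mathcal P$ is invertible. Checking on generators shows that $\eta\boxtimes\mathcal P$ is the cokernel of $\delta\boxtimes\mathcal P$. It is therefore invertible exactly where $\delta\boxtimes\mathcal P$ vanishes. ∎

### The product and its braiding

Regard each object of $\mathrm{Br}_{\mathcal V}$ as a $\mathcal V$-algebra with $e_{a,X}=\beta_{a,X}$. Fix $\mathcal C_1,\dots,\mathcal C_n\in\mathrm{Br}_{\mathcal V}$ and put $\mathcal T=\mathcal C_1\boxtimes_{\mathcal V}\dots\boxtimes_{\mathcal V}\mathcal C_n$. The functor $X\mapsto[X]$ from $\prod\mathcal C_i$ to $\mathcal T$ is monoidal.

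Let $a^{(i)}$ be the tuple with $a$ in position $i$ and $\mathbf 1$ elsewhere. Multilinearity over $\mathcal V$ identifies each $[a^{(i)}]$ with $a\in\mathcal T$. Under this identification $e_{a,[X]}=[\beta_{a^{(i)},X}]$ for every $i$. The balancing isomorphisms are the composites $[a^{(i)}\otimes X]\cong a\otimes[X]\cong[a^{(l)}\otimes X]$.

The hexagon $\beta_{a\otimes Y,X_i}=(\beta_{a,X_i}\otimes1)(1\otimes\beta_{Y,X_i})$ says that $\beta_{-,X_i}$ is a $\mathcal V$-linear transformation. Tensoring these transformations over $\mathcal V$ gives isomorphisms
$$\sigma_{M,X}\colon M\otimes[X]\to[X]\otimes M,\qquad \sigma_{[Y],X}=[\beta_{Y,X}],$$
natural in $M\in\mathcal T$ and $X\in\prod\mathcal C_i$. Checking on generators gives
$$\sigma_{M\otimes N,X}=(\sigma_{M,X}\otimes1)(1\otimes\sigma_{N,X}),\qquad \sigma_{M,X\otimes Y}=(1\otimes\sigma_{M,Y})(\sigma_{M,X}\otimes1).\tag{1}$$

Define the *$i$-th monodromy* by
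$$\mu^i_{a,M}=\sigma_{M,a^{(i)}}\,e_{a,M}\in\mathrm{Aut}(a\otimes M).$$
It is obtained from the $\mathcal V$-linear transformation $\mu_{a,Y}=\beta_{Y,a}\beta_{a,Y}$ on $\mathcal C_i$ by tensoring with the other factors.

Call $M$ *local* if $\mu^i_{a,M}$ is independent of $i$ for all $a\in\mathcal A$, or equivalently for all $a\in\mathcal V$. For $n=2$, let
$$j\colon\mathcal C\odot\mathcal D\hookrightarrow\mathcal T=\mathcal C\boxtimes_{\mathcal V}\mathcal D$$
be the full subcategory of local objects. It contains the image of $\mathcal V$, since $\mathcal V$ is symmetric. By (1) and Lemma 2.1, it is a $\mathcal V$-subalgebra.

**Proposition 2.2.** *The category $\mathcal C\odot\mathcal D$ has a unique braiding such that*
$$\beta_{M,N}(1\otimes g)=(g\otimes1)\sigma_{M,X}\quad\text{for all }g\colon[X]\to N\text{ in }\mathcal T.\tag{2}$$
*It is then an object of $\mathrm{Br}_{\mathcal V}$, with $\beta_{a,M}=e_{a,M}$ and with monodromy $\mu^1=\mu^2$.*

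*Proof.* The maps $1\otimes g$ are jointly epic, which gives uniqueness.

Fix a local object $M$. By (1),
$$\sigma_{M,a^{(i)}\otimes X}=(1\otimes\sigma_{M,X})(\sigma_{M,a^{(i)}}\otimes1),$$
and the right side is independent of $i$. So $\sigma_{M,X}$ is a balanced transformation in $X$. By (S1), it extends to an isomorphism $\beta_{M,N}\colon M\otimes N\to N\otimes M$ that is natural in all $N\in\mathcal T$. This naturality gives (2).

Naturality in $M$ and the two hexagons can be checked when the arguments in the second position are generators. There they follow from the naturality of $\sigma$ and from (1). Likewise $\beta_{a,N}=e_{a,N}$ holds on generators, so $\mathcal V\to\mathcal C\odot\mathcal D$ is braided. Finally, $\beta_{M,a}\beta_{a,M}=\sigma_{M,a^{(i)}}e_{a,M}=\mu^i_{a,M}$. ∎

Let $\Psi,\Theta$ be 1-morphisms of $\mathrm{Br}_{\mathcal V}$. Then $\Psi\boxtimes_{\mathcal V}\Theta$ preserves $\sigma$, as one checks on generators. It therefore restricts to a braided functor $\Psi\odot\Theta$. In the same way, the flip restricts to a braided equivalence $\mathcal C\odot\mathcal D\simeq\mathcal D\odot\mathcal C$.

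Applying Lemma 2.1 twice identifies $\mathcal C_0\boxtimes_{\mathcal V}\mathcal D_0$ with the subcategory of $\mathcal T$ where $\mu^1=\mu^2=\mathrm{id}$. This subcategory is $(\mathcal C\odot\mathcal D)_0$.

### Associativity

**Proposition 2.3.** *The associator of $\boxtimes_{\mathcal V}$ restricts to an equivalence $(\mathcal C\odot\mathcal D)\odot\mathcal E\simeq\mathcal C\odot(\mathcal D\odot\mathcal E)$ in $\mathrm{Br}_{\mathcal V}$.*

*Proof.* Put $\mathcal T=\mathcal C\boxtimes_{\mathcal V}\mathcal D\boxtimes_{\mathcal V}\mathcal E$. Lemma 2.1 identifies $\mathcal T'=(\mathcal C\odot\mathcal D)\boxtimes_{\mathcal V}\mathcal E$ with the subalgebra of $\mathcal T$ where $\mu^1=\mu^2$. The two monodromies of $\mathcal T'$ become $\mu^1$ and $\mu^3$. So $(\mathcal C\odot\mathcal D)\odot\mathcal E$ is the subalgebra of local objects of $\mathcal T$. The same holds for the other bracketing. It now suffices to show that both braidings satisfy (2) in $\mathcal T$. We treat the first bracketing, the second being symmetric.

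Given $X=(X_1,X_2,X_3)$, let $\eta\colon[X_1,X_2]\to P$ be the reflection into $\mathcal C\odot\mathcal D$. Put $\bar\eta=\eta\boxtimes 1\colon[X]\to[P,X_3]$, and write $\sigma'$ for the transformation $\sigma$ of $\mathcal T'$. We claim that
$$\sigma'_{M,(P,X_3)}(1\otimes\bar\eta)=(\bar\eta\otimes1)\sigma_{M,X}\qquad(M\in\mathcal T').$$
On a generator $M=[P',Y]$, this is the equation $\beta_{P',P}(1\otimes\eta)=(\eta\otimes1)\sigma_{P',(X_1,X_2)}$ tensored with $\beta_{Y,X_3}$. That equation is an instance of (2), so the claim holds.

By adjunction, every $g\colon[X]\to N$ with $N\in\mathcal T'$ factors as $g'\bar\eta$. Combining the claim with (2) for $g'$ in $\mathcal T'$ gives (2) for $g$. ∎

### The unit

Write objects of $\mathcal Z=\mathcal Z(\mathcal V)$ as pairs $(z,\gamma)$ with $\gamma_a\colon z\otimes a\to a\otimes z$. Let $\Phi\colon\mathcal Z\to\mathcal V$ be the forgetful functor, so that $\beta_{z,z'}=\gamma_{\Phi z'}$. We embed $\mathcal V$ in $\mathcal Z$ using $\tau$. Then $\Phi(\beta_{a,z})=\tau_{a,\Phi z}$, so $\Phi$ is a morphism of $\mathcal V$-algebras.

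We recall Majid's description of the centre. The coend $F=\int^{a\in\mathcal A}a^\vee\otimes a$ is a commutative algebra in $\mathcal V$. Let $X$ be an object of a $\mathcal V$-module. By duality and density, maps $F\otimes X\to X$ correspond to families $m_a\in\mathrm{End}(a\otimes X)$ natural in $a\in\mathcal V$. The module axioms say that
$$m_{\mathbf 1}=\mathrm{id},\qquad m_{a\otimes b}=m_b\,m_a,\tag{3}$$
where $\tau$ is used to let each factor act in its own position.

For $X\in\mathcal V$, the formula $m_a=\gamma_a\tau_{a,X}$ identifies these families with half-braidings. Invertibility is automatic, by duality and density. Hence $\mathcal Z=\mathrm{Mod}_F(\mathcal V)$ as a $\mathcal V$-module, and the monodromy of $\mathcal Z$ is $m$. For any $\mathcal C\in\mathrm{Br}_{\mathcal V}$ and $X\in\mathcal C$, the hexagons show that the monodromy $\mu_{-,X}$ also satisfies (3).

**Proposition 2.4.** *The morphism $\lambda=\Phi\boxtimes_{\mathcal V}\mathcal C\colon\mathcal Z\boxtimes_{\mathcal V}\mathcal C\to\mathcal C$ restricts to an equivalence $\mathcal Z\odot\mathcal C\simeq\mathcal C$ in $\mathrm{Br}_{\mathcal V}$.*

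*Proof.* By (S3), $\mathcal Z\boxtimes_{\mathcal V}\mathcal C$ is the category of pairs $(X,m)$ with $X\in\mathcal C$ and $m$ as in (3), and $\lambda$ forgets $m$. Checking on generators gives $\lambda(\mu^1_a)=m_a$ and $\lambda(\mu^2_a)=\mu_{a,X}$. So $(X,m)$ is local exactly when $m=\mu_{-,X}$. Every object of $\mathcal C$ has exactly one such structure, and every morphism preserves it. Thus $\lambda$ restricts to an equivalence of $\mathcal V$-algebras.

To see that it is braided, note that for every $M\in\mathcal Z\boxtimes_{\mathcal V}\mathcal C$,
$$\lambda(\sigma_{M,(\mathbf 1,X)})=\beta_{\lambda M,X},\qquad\lambda(\sigma_{M,(z,\mathbf 1)})=\lambda(\sigma_{M,(\Phi z)^{(1)}}).$$
Indeed, on a generator $M=[z',X']$ the first equation is the hexagon for $\beta_{\Phi z'\otimes X',X}$. The second holds because $\Phi(\beta_{z',z})$ depends on $z$ only through $\Phi z$.

If $M$ is local, we may replace $(\Phi z)^{(1)}$ by $(\Phi z)^{(2)}$ and then apply the first equation. Together with (1), this gives $\lambda(\beta_{M,N})=\beta_{\lambda M,\lambda N}$ for all generators $N$, and hence for all $N$. ∎

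The right unitor is obtained in the same way from $\mathcal C\boxtimes_{\mathcal V}\Phi$.

### Coherence

The remaining structure is inherited from $\mathrm{Alg}_{\mathcal V}$. Note that the forgetful 2-functor $\mathrm{Br}_{\mathcal V}\to\mathrm{Alg}_{\mathcal V}$ is fully faithful on each Hom category.

Let $w$ be a bracketed word in objects of $\mathrm{Br}_{\mathcal V}$ and a unit symbol. Let $w^\odot$ be its value for $(\odot,\mathcal Z)$, and let $w^\boxtimes$ be its value for $(\boxtimes_{\mathcal V},\mathcal V)$. The functors $j$ and $\Phi$ combine to give a morphism $j_w\colon w^\odot\to w^\boxtimes$ of $\mathcal V$-algebras. By Lemma 2.1 and (S3), $j_w$ is always faithful. It is fully faithful if $w$ contains no unit symbol.

The structure 1-morphisms $u\colon w\to w'$ are the products of 1-morphisms, the associators, the flips and the unitors. Each was constructed together with an isomorphism $j_{w'}u^\odot\cong u^\boxtimes j_w$.

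The structure 2-morphisms are the products of 2-morphisms, the compositors, the pseudonaturality cells, the pentagonator, the 2-unitors, the hexagonators and the syllepsis. Orient the unitors so that they delete the unit symbol. Then each structure 2-morphism goes between two composites $w\to w'$ whose target $w'$ has no unit symbol. Define it as the unique 2-morphism that $j_{w'}$ carries to the corresponding 2-morphism of $\mathrm{Alg}_{\mathcal V}$, whiskered with $j_w$.

Every axiom of a symmetric monoidal 2-category equates two pastings of these 2-morphisms. Applying the faithful functor $j_{w'}$ turns it into the same axiom for $\mathrm{Alg}_{\mathcal V}$, whiskered with $j_w$. So all the axioms hold, and Theorem A is proved. ∎

**Remark 2.5.** The monodromy makes each $\mathcal C\in\mathrm{Br}_{\mathcal V}$ a module over the symmetric monoidal category $\mathcal Z_s=(\mathrm{Mod}_F(\mathcal V),\otimes_F)$. The local objects of $\mathcal C\boxtimes_{\mathcal V}\mathcal D$ are those on which $F\otimes F$ acts through its quotient $F$. By (S3) over $\mathrm{Mod}_{F\otimes F}(\mathcal V)$, the underlying category of $\mathcal C\odot\mathcal D$ is therefore $\mathcal C\boxtimes_{\mathcal Z_s}\mathcal D$.

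When $\mathcal A$ is fusion in characteristic zero, $F=\bigoplus_i i^\vee\otimes i$ and $\otimes_F$ are Wasserman's $\mathbb I_s$ and $\otimes_s$. So we recover the cocomplete form of his product. Lemma 3.1 below identifies $\odot$ with the product of [LKW].

## 3. Finite tensor categories

From now on $k$ is an algebraically closed field. We use the following known results.

**(P1)** A fully faithful tensor functor between finite tensor categories has image closed under subquotients. It is an equivalence if the dimensions agree [EGNO, §6.3].

**(P2)** Let $\mathcal M$ be a nondegenerate finite braided tensor category. Then $\mathcal M\boxtimes\mathcal M^{\rm rev}\simeq\mathcal Z(\mathcal M)$. A tensor subcategory $\mathcal B\subset\mathcal M$ and its centralizer $\mathcal B'$ satisfy $\dim\mathcal B\,\dim\mathcal B'=\dim\mathcal M$ and $\mathcal B''=\mathcal B$ [Sh, Theorems 1.1 and 4.9]. The centre of a finite tensor category $\mathcal T$ is nondegenerate of dimension $(\dim\mathcal T)^2$.

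**(P3)** Let $L$ be a commutative algebra in a finite braided tensor category $\mathcal B$, and assume that $L$ is simple as an $L$-module. Then $L$ is exact [CSZ]. The category of modules $\mathcal B_L$ is a finite tensor category of dimension $\dim\mathcal B/\dim L$. Its local modules in the sense of [Pa] form a finite braided tensor category $\mathcal B_L^{\rm loc}$. If $\mathcal B$ is nondegenerate, then $\mathcal B_L^{\rm loc}$ is nondegenerate of dimension $\dim\mathcal B/(\dim L)^2$. See [SY1, Theorem 5.5 and Corollary 5.14] and [SY2].

**(P4)** Let $\mathcal B$ be a finite braided tensor category and $p\colon\mathrm{Ind}\,\mathcal B\to\mathcal T$ a monoidal functor in $\mathrm{Pr}$. Assume that its right adjoint $p_*$ is cocontinuous and conservative, as holds for surjective tensor functors between finite tensor categories. Suppose there are natural isomorphisms $\sigma_{M,X}\colon M\otimes pX\to pX\otimes M$ with $\sigma_{pY,X}=p(\beta_{Y,X})$. Then $L=p_*\mathbf 1$ is a commutative algebra, and $\mathcal T$ is the monoidal category of $L$-modules, with $p$ the free module functor [BN, §6].

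This needs only the rigidity of $\mathcal B$. Rigidity gives $p_*pX\cong X\otimes L$, and Beck's theorem gives the equivalence. The map $p_*M\otimes_Lp_*N\to p_*(M\otimes N)$ is invertible on free modules, hence always.

Moreover, *$M$ is a local module exactly when $\sigma_{M,X}$ is natural for all morphisms $pX\to pX'$ of $\mathcal T$*. Indeed, these morphisms are generated by those of $\mathcal B$ and by the multiplication $pL\to p\mathbf 1$. Naturality for the multiplication is the equation that defines local modules. The braiding of local modules satisfies (2).

Replacing $\mathcal B$ by $\mathcal B^{\rm rev}$ gives the mirror statements, for isomorphisms $pX\otimes M\to M\otimes pX$ extending $p(\beta_{X,Y})$.

**(P5)** For a map $L\to K$ of commutative algebras in $\mathcal B$, the forgetful functor is a braided equivalence $(\mathcal B_L^{\rm loc})_K^{\rm loc}\simeq\mathcal B_K^{\rm loc}$. Its inverse is restriction of scalars to $L$; compare [FFRS].

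### Gluing along a braided subcategory

For a finite braided tensor category $\mathcal B$, let $L_{\mathcal B}$ be the algebra that (P4) associates with the functor $\mathcal B\boxtimes\mathcal B^{\rm rev}\to\mathcal Z(\mathcal B)\to\mathcal B$. It is simple as a module over itself, because it corresponds to $\mathbf 1\in\mathcal B$. Its dimension is $\dim\mathcal B$.

Given embeddings $\mathcal B\subset\mathcal C$ and $\mathcal B^{\rm rev}\subset\mathcal D$ of finite braided tensor categories, put
$$\mathcal C\circ_{\mathcal B}\mathcal D=(\mathcal C\boxtimes\mathcal D)^{\rm loc}_{L_{\mathcal B}}.$$
By (P1), $L_{\mathcal B}$ remains simple in $\mathcal C\boxtimes\mathcal D$, so (P3) applies.

The free module functor $\mathcal C\to(\mathcal C\boxtimes\mathcal D)_{L_{\mathcal B}}$ is fully faithful. By rigidity, it suffices to show that every map $X\boxtimes\mathbf 1\to L_{\mathcal B}$ factors through the unit of $L_{\mathcal B}$. The image of such a map has the form $Y\boxtimes\mathbf 1$ with $Y\in\mathcal B$. For such $Y$, adjunction gives $\mathrm{Hom}(Y\boxtimes\mathbf 1,L_{\mathcal B})=\mathrm{Hom}(Y,\mathbf 1)$, as required.

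The same holds for $\mathcal D$. In particular, the centralizer of $\mathcal B$ in $\mathcal C$ and the centralizer of $\mathcal B^{\rm rev}$ in $\mathcal D$ embed in $\mathcal C\circ_{\mathcal B}\mathcal D$ as free modules.

**Lemma 3.1.** *For $\mathcal C,\mathcal D\in\mathrm{FBr}_{\mathcal A}$, we have $\mathcal C\odot\mathcal D\simeq\mathcal C\circ_{\mathcal A}\mathcal D$ in $\mathrm{Br}_{\mathcal V}$.*

*Proof.* By (S3), $\mathcal C\boxtimes_{\mathcal V}\mathcal D=(\mathcal C\boxtimes\mathcal D)\boxtimes_{\mathcal V\boxtimes\mathcal V}\mathcal V$ is the category of $L_{\mathcal A}$-modules, with $[X,Y]$ the free module on $X\boxtimes Y$. Thus (P4) applies, with the $\sigma$ of Section 2.

If $M$ is a local object, then $\sigma_{M,-}$ is natural for all morphisms, by the proof of Proposition 2.2. Conversely, naturality for $[a^{(1)}]\cong[a^{(2)}]$ gives $\mu^1_{a,M}=\mu^2_{a,M}$. So local objects and local modules coincide. Both braidings satisfy (2). ∎

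**Proof of Theorem B(1) and B(2).** Lemma 3.1, (P3) and the embeddings above prove everything except the "only if" part of B(2).

Let $X$ lie in the Müger centre of $\mathcal C$. Then $[X,\mathbf 1]$ is local. Checking on generators gives $\sigma_{M,(X,\mathbf 1)}\beta_{[X,\mathbf 1],M}=\mathrm{id}$ for all $M\in\mathcal C\boxtimes_{\mathcal V}\mathcal D$. So the Müger centre of $\mathcal C$ embeds in that of $\mathcal C\odot\mathcal D$. The same holds for $\mathcal D$. ∎

## 4. Inverses and the torsor theorem

We follow the outline of [LKW]. The two lemmas below do not require semisimplicity.

**Lemma 4.1.** *Suppose given embeddings $\mathcal B_1\subset\mathcal P_1$, $\ \mathcal B_1^{\rm rev},\mathcal B_2\subset\mathcal P_2$ and $\mathcal B_2^{\rm rev}\subset\mathcal P_3$ of finite braided tensor categories. Assume that the two subcategories of $\mathcal P_2$ centralize each other. Then*
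$$(\mathcal P_1\circ_{\mathcal B_1}\mathcal P_2)\circ_{\mathcal B_2}\mathcal P_3\simeq\mathcal P_1\circ_{\mathcal B_1}(\mathcal P_2\circ_{\mathcal B_2}\mathcal P_3).$$
*The equivalence respects the embeddings of the centralizer of $\mathcal B_2^{\rm rev}$ in $\mathcal P_3$.*

*Proof.* The algebras $L_{\mathcal B_1}\boxtimes\mathbf 1$ and $\mathbf 1\boxtimes L_{\mathcal B_2}$ centralize each other, so their tensor product $K$ is commutative. By (P5), both sides are $(\mathcal P_1\boxtimes\mathcal P_2\boxtimes\mathcal P_3)^{\rm loc}_K$. Both embeddings are given by free $K$-modules. ∎

**Lemma 4.2.** *Let $\mathcal M$ be nondegenerate, let $\mathcal B\subset\mathcal M$ be a tensor subcategory, and put $\mathcal D=\mathcal B'$. Then $\mathcal M\circ_{\mathcal B}\mathcal M^{\rm rev}\simeq\mathcal Z(\mathcal D)$ as braided categories, compatibly with the functors from $\mathcal D\boxtimes\mathcal D^{\rm rev}$.*

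*Proof.* Let $\mathcal T$ be the category of objects $X\in\mathcal M$ equipped with half-braidings $\gamma_Y\colon X\otimes Y\to Y\otimes X$ for $Y\in\mathcal D$. It is the dual of $\mathcal D\boxtimes\mathcal M^{\rm op}$ with respect to the exact module category $\mathcal M$. Hence it is a finite tensor category of dimension $\dim\mathcal D\,\dim\mathcal M$. The forgetful functor
$$p\colon\mathcal M\boxtimes\mathcal M^{\rm rev}\simeq\mathcal Z(\mathcal M)\to\mathcal T$$
is dual to an inclusion, so it is surjective. For these facts see [EGNO, §§7.16–7.17] and [Sh, §4].

The half-braidings of $\mathcal Z(\mathcal M)$ let us apply the mirror form of (P4). So $\mathcal T$ is the category of modules over $K=p_*\mathbf 1$, and $\dim K=\dim\mathcal M/\dim\mathcal D=\dim\mathcal B$.

Since $\mathcal B$ centralizes $\mathcal D$, the restriction of $p$ to $\mathcal B\boxtimes\mathcal B^{\rm rev}$ is the tensor product functor to $\mathcal B$, followed by $X\mapsto(X,\beta_{X,-})$. The counit of the adjunction defining $L_{\mathcal B}$ therefore gives an algebra map $p(L_{\mathcal B})\to\mathbf 1$, and hence an algebra map $L_{\mathcal B}\to K$. This map is injective because $L_{\mathcal B}$ is simple. It is an isomorphism because the dimensions agree. Thus $\mathcal M\circ_{\mathcal B}\mathcal M^{\rm rev}$ is the category of local modules in $\mathcal T$.

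Now $\mathcal Z(\mathcal D)$ is a full tensor subcategory of $\mathcal T$. For $Y\in\mathcal Z(\mathcal D)$, the half-braiding $pX\otimes Y\to Y\otimes pX$ is natural for all morphisms $pX\to pX'$ of $\mathcal T$, by the definition of these morphisms. So $Y$ is local. The mirror form of (2) shows that the braiding of local modules restricts to the usual braiding of $\mathcal Z(\mathcal D)$.

By (P3), the local modules form a category of dimension $(\dim\mathcal M/\dim\mathcal B)^2=\dim\mathcal Z(\mathcal D)$. By (P1), this category equals $\mathcal Z(\mathcal D)$. Finally, $p$ restricts to the canonical functor $\mathcal D\boxtimes\mathcal D^{\rm rev}\to\mathcal Z(\mathcal D)$. ∎

**Proof of Theorem B(3).** If $\mathcal E\in\mathrm{Mext}(\mathcal A)$, then Lemma 4.2 with $\mathcal B=\mathcal D=\mathcal A$ gives $\mathcal E\odot\mathcal E^{\rm rev}\simeq\mathcal Z(\mathcal A)$.

Conversely, suppose that $\mathcal C\odot\mathcal D\simeq\mathcal Z(\mathcal A)$. Then $\mathcal C$ is nondegenerate by B(2). Also $\mathcal C_0$ contains $\mathcal A$ and embeds in $\mathcal Z(\mathcal A)_0=\mathcal A$, so $\mathcal C_0=\mathcal A$. ∎

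**Proof of Theorem C.** Theorems A and B give the pairing, the group structure and the action. Here $\mathcal C$ embeds in $\mathcal E\odot\mathcal M$ by $X\mapsto[\mathbf 1,X]$. It remains to show that the action is free and transitive.

For $\mathcal M,\mathcal N\in\mathrm{Mext}(\mathcal C)$, put
$$\mathcal N/\mathcal M=\mathcal N\circ_{\mathcal C}\mathcal M^{\rm rev},$$
with $\mathcal A$ embedded through the second factor. By (P2) and (P3), this category is nondegenerate of dimension $(\dim\mathcal A)^2$. So it lies in $\mathrm{Mext}(\mathcal A)$. Lemma 4.2 gives
$$\mathcal M/\mathcal M\simeq\mathcal Z(\mathcal A),\qquad\mathcal M^{\rm rev}\circ_{\mathcal A}\mathcal M\simeq\mathcal Z(\mathcal C).$$
The first equivalence respects both embeddings of $\mathcal A$. The second respects the embeddings of $\mathcal C^{\rm rev}$ and $\mathcal C$.

By Lemma 4.1, for $\mathcal E\in\mathrm{Mext}(\mathcal A)$ we have
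$$(\mathcal E\odot\mathcal M)/\mathcal M\simeq\mathcal E\odot(\mathcal M/\mathcal M)\simeq\mathcal E$$
as extensions of $\mathcal A$. The same lemma gives
$$(\mathcal N/\mathcal M)\odot\mathcal M\simeq\mathcal N\circ_{\mathcal C}(\mathcal M^{\rm rev}\circ_{\mathcal A}\mathcal M)\simeq\mathcal N\circ_{\mathcal C}\mathcal Z(\mathcal C)$$
as extensions of $\mathcal C$. The right side does not depend on $\mathcal M$. Taking $\mathcal M=\mathcal N$ shows that it is $\mathcal Z(\mathcal A)\odot\mathcal N\simeq\mathcal N$.

Thus $\mathcal E\mapsto\mathcal E\odot\mathcal M$ and $\mathcal N\mapsto\mathcal N/\mathcal M$ are mutually inverse bijections. ∎

## 5. Proof of Theorem D

Regard $\mathcal S$ as the subcategory of trivial comodules in $\mathcal A$, and let $f\colon\mathcal A\to\mathcal S$ be the forgetful functor. Let $R=f_*\mathbf 1$. This is $O$ with its regular coaction, and $\mathcal A_R\simeq\mathcal S$. Put $s=\dim\mathcal S$ and $d=\dim O$, so that $\dim\mathcal A=sd$. Write $\Delta$, $\varepsilon$ and $\mathfrak m$ for the coproduct, counit and augmentation ideal of $O$.

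For a normalized cocycle $\omega\in C^3$, let $\mathcal T_\omega$ be the category $\mathrm{Mod}_O(\mathcal S)$ with tensor product defined by $\Delta$ and with associator given by multiplication by $\omega$. For $\mathcal S=\mathrm{Vec}$ this is Gelaki's $\mathrm{Coh}(G,\omega)$ [Ge]. The usual evaluation and coevaluation maps for modules over a Hopf algebra have invertible zigzag composites in $\mathcal T_\omega$, given by $\omega(g,g^{-1},g)^{\pm1}$. So $\mathcal T_\omega$ is a finite tensor category.

We attach such a category to each extension, adapting the de-equivariantization argument of [DGNO] for finite groups.

### Step 1. The category $\mathcal T_{\mathcal E}$

For $\mathcal E\in\mathrm{Mext}(\mathcal A)$, let $\mathcal E^{\mathcal S}\supset\mathcal A$ be the centralizer of $\mathcal S$ in $\mathcal E$. By (P2), it has dimension $sd^2$ and Müger centre $\mathcal S$, and $\mathcal E\in\mathrm{Mext}(\mathcal E^{\mathcal S})$. Define the $\mathcal S$-algebra
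$$\mathcal T_{\mathcal E}=\mathcal S\boxtimes_{\mathcal A}\mathcal E^{\mathcal S}.$$
By (S3) and (P4), it equals $(\mathcal E^{\mathcal S})_R$. So it is a finite tensor category of dimension $sd$ that contains $\mathcal S$.

The monodromy of $\mathcal E^{\mathcal S}$ induces automorphisms $\mu_{a,M}$ of $f(a)\otimes M$, natural and $\mathcal S$-linear in $M\in\mathcal T_{\mathcal E}$. They satisfy (3), and they are trivial for $a\in\mathcal S$.

Such families are the same as $O$-module structures on $M$. The action is $(\varepsilon\otimes1)\mu_{R,M}$, and $\mu_a$ is recovered from it by naturality for the coaction $a\to f(a)\otimes R$. Thus $O$ acts naturally on every object of $\mathcal T_{\mathcal E}$. By (1), it acts on tensor products through $\Delta$.

Lemma 2.1 gives two further facts.

**(α)** The objects of $\mathcal T_{\mathcal E}$ killed by $\mathfrak m$ form the subcategory $\mathcal S\boxtimes_{\mathcal A}\mathcal E_0=\mathcal S$.

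**(β)** We have $(\mathcal E\odot\mathcal F)^{\mathcal S}=\mathcal E^{\mathcal S}\odot\mathcal F^{\mathcal S}$. Hence $\mathcal T_{\mathcal E\odot\mathcal F}$ is the subcategory of $\mathcal T_{\mathcal E}\boxtimes_{\mathcal S}\mathcal T_{\mathcal F}$ on which the two $O$-actions agree.

### Step 2. The underlying category

We show that $\mathcal T_{\mathcal E}\simeq\mathrm{Mod}_O(\mathcal S)$, compatibly with the actions of $\mathcal S$ and $O$.

*Case (i).* Write $\mathcal T_{\mathcal E}$ and $\mathcal T_{\mathcal E^{\rm rev}}$ as the module categories of basic finite-dimensional algebras $\Lambda$ and $\Lambda'$. The natural $O$-actions make these into $O$-algebras. By (S3), $\mathcal T_{\mathcal Z(\mathcal A)}$ is the category of $O$-modules. So (β) and Theorem B(3) give
$$\Lambda\otimes_O\Lambda'\cong\mathrm{End}_O(P)$$
for a projective generator $P$ over $O$. In particular $O\to\Lambda$ is injective.

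For each maximal ideal $\mathfrak n$ of $O$, the algebra $\Lambda/\mathfrak n\Lambda\otimes_k\Lambda'/\mathfrak n\Lambda'$ is a matrix algebra. Hence $\Lambda/\mathfrak n\Lambda$ is simple. It is a quotient of a basic algebra, so it equals $k$. Nakayama's lemma now gives $\Lambda=O$.

*Case (ii).* Since $\mathfrak m$ is nilpotent, it kills every simple object. By (α), all simple objects of $\mathcal T_{\mathcal E}$ lie in $\mathcal S$. Let $P$ be the projective cover of $\mathbf 1$. For simple objects $x,y$, the space $\mathrm{Hom}(x\otimes P,y)=\mathrm{Hom}(P,x^\vee\otimes y)$ has dimension $\delta_{x,y}$. So $x\otimes P$ is the projective cover of $x$. It follows that $sd=\dim\mathcal T_{\mathcal E}=s\dim P$.

The internal Hom functor $H=\underline{\mathrm{Hom}}(P,-)\colon\mathcal T_{\mathcal E}\to\mathcal S$ is exact and $\mathcal S$-linear, and $H(\mathbf 1)=\mathbf 1$. It is therefore faithful and preserves dimensions. It identifies $\mathcal T_{\mathcal E}$ with the modules in $\mathcal S$ over $\Lambda=H(P)$, and $\dim\Lambda=d$.

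The $O$-action is given by an algebra map $O\to\Lambda$. By (α), $P/\mathfrak mP=\mathbf 1$, so $\Lambda/\mathfrak m\Lambda=\mathbf 1$. Since $\mathfrak m$ is nilpotent, $O\to\Lambda$ is surjective. It is an isomorphism because the dimensions agree.

### Step 3. The cocycle

Call an algebra map $g\colon O^{\otimes n}\to\mathbf 1$ a *point*, and write $\mathbf 1_g$ for the corresponding module. In case (ii) the only point is the counit.

For each point $g$ of $O$, the object $\mathbf 1_g$ is invertible in $\mathcal T_{\mathcal E}$. In case (ii) it is the unit. In case (i), $O$ acts on a product of two simple objects through a single point. So the product of $\mathbf 1_g$ with its dual is a multiple of the unit, and the multiplicity is $\dim_k\mathrm{End}(\mathbf 1_g)=1$. In both cases, dimensions in $\mathcal T_{\mathcal E}$ equal the dimensions of the underlying objects of $\mathcal S$.

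We use the following observation.

**(∗)** *Let $Q$ be an $O^{\otimes n}$-module in $\mathcal S$ of dimension $d^n$, whose fibre at every point is $\mathbf 1$. Then $Q\cong O^{\otimes n}$.*

Indeed, semisimplicity of $\mathcal S$ gives a map $\mathbf 1\to Q$ that is nonzero on every fibre. By Nakayama's lemma it induces a surjection $O^{\otimes n}\to Q$, and the dimensions agree.

The tensor product $\star$ of $\mathcal T_{\mathcal E}$ is exact and $\mathcal S$-bilinear. So $M\star N=Q\otimes_{O\otimes O}(M\otimes N)$, where $Q=O\star O$. By (∗), $Q\cong O\otimes O$. Therefore $M\star N\cong M\otimes N$, with $O$ acting through $\Delta$.

The associator is an $\mathcal S$-trilinear natural automorphism of $M\otimes N\otimes N'$. It is thus multiplication by some $\omega\in C^3$. The pentagon says that $\omega$ is a cocycle, and we may normalize it as usual. Hence $\mathcal T_{\mathcal E}\simeq\mathcal T_\omega$.

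Similarly, a tensor functor $\mathcal T_\omega\to\mathcal T_{\omega'}$ compatible with the actions of $\mathcal S$ and $O$ has the form $Q\otimes_O-$. It preserves dimensions and invertible objects, so $Q\cong O$ by (∗). Its tensor structure is then a 2-cochain. Such a functor therefore exists exactly when $[\omega]=[\omega']$, and it is always an equivalence.

So $h(\mathcal E)=[\omega]$ is well defined. By (β), the map $h\colon\mathrm{Mext}(\mathcal A)\to H^3(O)$ is a homomorphism.

### Step 4. The map $h$ is surjective

Let $\mathcal E_\omega$ be the centre of $\mathcal T_\omega$, formed with half-braidings $M\otimes z\to z\otimes M$. Define
$$\mathcal A\to\mathcal E_\omega,\qquad a\mapsto\big(f(a),\ \mu_{a,M}\,e_{f(a),M}^{-1}\big),\tag{4}$$
where $\mu$ is the family corresponding to the $O$-action. This is a braided functor, because $\omega$ is normalized. A map $f(a)\to f(b)$ commutes with the half-braidings exactly when it is a comodule map, as one sees by taking $M=O$. So (4) is fully faithful. Since $\dim\mathcal E_\omega=(sd)^2$, (P2) gives $\mathcal E_\omega\in\mathrm{Mext}(\mathcal A)$.

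An object of $\mathcal E_\omega$ centralizes $\mathcal S$ exactly when its half-braiding with objects of $\mathcal S$ is $e$. Hence the forgetful functor $\mathcal E_\omega^{\mathcal S}\to\mathcal T_\omega$ is a morphism of $\mathcal V$-algebras, and it carries the monodromy to $\mu$. It extends to a tensor functor $\mathcal T_{\mathcal E_\omega}\to\mathcal T_\omega$ compatible with $\mathcal S$ and $O$. By Step 3, $h(\mathcal E_\omega)=[\omega]$.

### Step 5. The fibres of $h$

First, *a braided tensor functor $\Psi$ between finite tensor categories is fully faithful if it is fully faithful on the Müger centre*. To see this, use (P4) to write its image as the category of modules over an algebra $K$. Since $\Psi$ is braided, all these modules are local. Locality of the free modules forces $K$ into the Müger centre. For $X$ in the Müger centre we have $\mathrm{Hom}(X,K)=\mathrm{Hom}(\Psi X,\mathbf 1)=\mathrm{Hom}(X,\mathbf 1)$. Hence $K=\mathbf 1$.

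Now suppose that $\mathcal T_{\mathcal E}\simeq\mathcal T_\omega$. The half-braidings $\sigma$ lift the functor $\mathcal E^{\mathcal S}\to\mathcal T_{\mathcal E}$ to a braided functor $\mathcal E^{\mathcal S}\to\mathcal E_\omega$. By the definition of $\mu$, its restriction to $\mathcal A$ is (4). So it is fully faithful. Its image lies in $\mathcal E_\omega^{\mathcal S}$, which also has dimension $sd^2$. Thus $\mathcal E^{\mathcal S}\simeq\mathcal E_\omega^{\mathcal S}$, compatibly with $\mathcal A$.

Consequently, $h(\mathcal E)=h(\mathcal F)$ if and only if $\mathcal E^{\mathcal S}\simeq\mathcal F^{\mathcal S}$ compatibly with $\mathcal A$. Apply Theorem C to $\mathcal E^{\mathcal S}$, over the base $\mathcal S$. It shows that the fibre of $h$ through $\mathcal E$ is
$$\{\mathcal G\odot_{\mathcal S}\mathcal E:\mathcal G\in\mathrm{Mext}(\mathcal S)\}.\tag{5}$$

### Step 6. The splitting

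Put $r(\mathcal E)=\mathcal E_R^{\rm loc}$. This category contains $\mathcal A_R=\mathcal S$, and it is nondegenerate of dimension $s^2$. So $r(\mathcal E)\in\mathrm{Mext}(\mathcal S)$.

Let $K\in\mathcal A\boxtimes\mathcal A$ be the algebra associated with the functor $f\circ\otimes\cong\otimes\circ(f\boxtimes f)$. As an algebra over $L_{\mathcal A}$, it corresponds to $R\in\mathcal A$. As an algebra over $R\boxtimes R$, it corresponds to $L_{\mathcal S}\in\mathcal S\boxtimes\mathcal S$. By (P5),
$$r(\mathcal E\odot\mathcal F)\simeq(\mathcal E\boxtimes\mathcal F)_K^{\rm loc}\simeq r(\mathcal E)\odot_{\mathcal S}r(\mathcal F).$$
So $r$ is a homomorphism. The same argument for the functor $\mathcal S\boxtimes\mathcal A\to\mathcal S$ gives $r(\mathcal G\odot_{\mathcal S}\mathcal E)\simeq\mathcal G\odot_{\mathcal S}r(\mathcal E)$.

By (5), $r$ maps each fibre of $h$ bijectively onto $\mathrm{Mext}(\mathcal S)$. Since $h$ is surjective, the homomorphism
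$$(r,h)\colon\mathrm{Mext}(\mathcal A)\to\mathrm{Mext}(\mathcal S)\times H^3(O)$$
is an isomorphism.

### Proof of (a)

Take $\mathcal S=\mathrm{Vec}$ and $O=\mathcal O(G)$. The group $\mathrm{Mext}(\mathrm{Vec})$ is trivial, and $H^3(O)=H^3(G,\mathbb G_m)$ by definition.

For an infinite example, let $k$ have characteristic $p$ and let $G=\alpha_p^3$, with coordinates $x,y,z$. Put $E(u)=\sum_{i<p}u^i/i!$. Then $E(u+v)=E(u)E(v)$ whenever the ideal $(u,v)$ has zero $p$-th power. So for $t\in k$ the function
$$\omega_t(g_1,g_2,g_3)=E\big(t\,x(g_1)\,y(g_2)\,z(g_3)\big)$$
is multiplicative in each variable. It is therefore a cocycle, and $\omega_t\omega_{t'}=\omega_{t+t'}$.

Since $G$ is commutative, the alternation $\prod_{\pi\in S_3}\omega(g_{\pi1},g_{\pi2},g_{\pi3})^{\mathrm{sgn}\,\pi}$ is trivial on coboundaries. For $\omega_t$, restricted to the three coordinate subgroups, it equals $E(txyz)$. This is nontrivial when $t\neq0$. Hence $(k,+)$ embeds in $\mathrm{Mext}(\mathrm{Rep}\,\alpha_p^3)$.

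### Proof of (b)

By Deligne's theorem ([De]; see [EGNO, §9.11]), $\mathcal A\simeq\mathrm{Rep}(G\ltimes W,u)$. Here $G$ is a finite group and $W$ is a purely odd $G$-module. The element $u\in G$ is central, has order at most two, and acts by the parity operator.

Then $\mathcal S=\mathrm{Rep}(G,u)=\mathcal A_{\rm ss}$, and $\mathcal A$ is the category of comodules in $\mathcal S$ over $O=\bigwedge W^*$. So case (ii) applies.

We have $C^n=k^\times\times(1+\mathfrak m_n^G)$, where $\mathfrak m_n$ is the augmentation ideal of $O^{\otimes n}$. The constants contribute nothing in positive degree. The logarithm identifies the second factor with the additive complex $\mathfrak m_n^G$.

The additive complex $O^{\otimes\bullet}$ is the cobar complex, which computes $\mathrm{Ext}^\bullet_{\bigwedge W}(k,k)=\mathrm{Sym}^\bullet W^*$, the ordinary symmetric algebra. Taking $G$-invariants is exact, so
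$$H^3(O)\cong(\mathrm{Sym}^3W^*)^G.$$
This group vanishes, because $u$ acts on $\mathrm{Sym}^3W^*$ by $-1$. ∎

## References

- [BJS] A. Brochier, D. Jordan, N. Snyder, *On dualizability of braided tensor categories*, Compos. Math. 157 (2021).
- [BN] A. Bruguières, S. Natale, *Exact sequences of tensor categories*, Int. Math. Res. Not. (2011).
- [CSZ] K. Coulembier, M. Stroiński, T. Zorman, *Simple algebras and exact module categories*, arXiv:2501.06629.
- [De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).
- [DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010).
- [EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor Categories*, AMS, 2015.
- [FFRS] J. Fröhlich, J. Fuchs, I. Runkel, C. Schweigert, *Correspondences of ribbon categories*, Adv. Math. 199 (2006).
- [Ge] S. Gelaki, *Module categories over affine group schemes*, Quantum Topol. 6 (2015).
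- [GS] S. Gelaki, D. Sebbag, *On finite non-degenerate braided tensor categories with a Lagrangian subcategory*, arXiv:1703.05787.
- [HA] J. Lurie, *Higher Algebra*, 2017.
- [JR] T. Johnson-Freyd, D. Reutter, *Minimal nondegenerate extensions*, J. Amer. Math. Soc. 37 (2024).
- [LKW] T. Lan, L. Kong, X.-G. Wen, *Modular extensions of unitary braided fusion categories and 2+1D topological/SPT orders with symmetries*, Commun. Math. Phys. 351 (2017).
- [N] D. Nikshych, *Computing the group of minimal non-degenerate extensions of a super-Tannakian category*, Commun. Math. Phys. 396 (2022).
- [Pa] B. Pareigis, *On braiding and dyslexia*, J. Algebra 171 (1995).
- [Sa] S. Sanford, *On the Mext groups of $\mathrm{sVec}_{\mathbb R}$ and $\mathrm{sVec}_{\mathbb H}$*, arXiv:2609.20153.
- [Sh] K. Shimizu, *Non-degeneracy conditions for braided finite tensor categories*, Adv. Math. 355 (2019).
- [SY1] K. Shimizu, H. Yadav, *Commutative exact algebras and modular tensor categories*, arXiv preprint, 2024.
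- [SY2] K. Shimizu, H. Yadav, *Transparent subalgebras and local module categories*, arXiv:2608.19153.
- [W] T. A. Wasserman, *The reduced tensor product of braided tensor categories containing a symmetric fusion category*, arXiv:1910.13562.
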